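\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem*{quesintro}{Question}
\theoremstyle{remark}
\newtheorem{remarkintro}{Remark}

\title[Strictly GHC-regular groups from tilted mirrors]{Anti-de Sitter strictly GHC-regular groups\\ from tilted mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

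\begin{document}

\begin{abstract}
We give a short proof that, for every $d\geq 4$, some $\AdS^{d,1}$ strictly GHC-regular group is not quasi-isometric to any uniform lattice of a semi-simple Lie group. Such groups were found by Lee--Marquis \cite{LM} for $4\leq d\leq 8$ and by Monclair--Schlenker--Tholozan \cite{MST} in general.

Our groups are obtained by tilting all the mirrors of a right-angled hyperbolic polyhedron by the same amount in a timelike direction. Strict GHC-regularity is then checked directly from its definition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a real vector space $V$ with a symmetric bilinear form $\ip{\cdot}{\cdot}$ of signature $(d,2)$. Write $q(v)=\ip{v}{v}$ and
$$\Qc=\{v\in V\mid q(v)=-1\}.$$
The image of $\Qc$ in $\mathbb{P}(V)$ is the \emph{anti-de Sitter space} $\AdS^{d,1}$, and its boundary $\mathrm{Ein}^d$ is the set of null lines. A subset $\Lambda$ of $\mathrm{Ein}^d$ is \emph{acausal} if it is the image of a set $\tilde\Lambda$ of non-zero vectors in which any two non-collinear vectors have negative product. Its \emph{convex hull} consists of the points of $\AdS^{d,1}$ represented by non-negative combinations of vectors of $\tilde\Lambda$.

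\medskip

A discrete faithful representation of a finitely presented group into $\mathrm{PO}_{d,2}(\R)$ is called \emph{strictly GHC-regular} when it preserves an acausal topological $(d-1)$-sphere of $\mathrm{Ein}^d$ and acts cocompactly on the convex hull of that sphere. The same name is given to its image. Uniform lattices of $\mathrm{Isom}(\Hb^d)$ provide examples, and so do all their deformations, by Barbot--M\'erigot \cite{BM} and Barbot \cite{Bar}. The survey \cite{survey} raised the problem of finding other groups:

\begin{quesintro}[Question 5.2 of \cite{survey}, in the form considered in \cite{LM}]
Is every strictly GHC-regular group abstractly a uniform lattice of $\mathrm{Isom}(\Hb^d)$?
\end{quesintro}

The purpose of this paper is to give a simpler proof of the negative answer.

\begin{theointro}\label{thm:main}
For every $d\geq 4$, some $\AdS^{d,1}$ strictly GHC-regular group is not quasi-isometric, and in particular not isomorphic, to any uniform lattice of a semi-simple Lie group.
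\end{theointro}

Lee and Marquis \cite{LM} proved this for $d=4,\dots,8$, using tables of Coxeter diagrams whose signatures are computed case by case. Their argument relies on Moussong's hyperbolicity criterion, on the topology of the Davis complex, on an extension of a convex cocompactness theorem of Danciger--Gu\'eritaud--Kassel \cite{DGK}, on the Charney--Davis rigidity of Coxeter generators, and on quasi-isometric rigidity in all ranks.

\medskip

Later, Monclair, Schlenker and Tholozan \cite{MST} reached all $d\geq4$ by bending the cone-manifolds of Gromov--Thurston \cite{GT} inside $\AdS^{d,1}$. They use hyperbolic manifolds with dihedral symmetry, spacelike polygons in the de Sitter plane, and the theory of globally hyperbolic spacetimes with a convex Cauchy hypersurface. Lattices are then excluded one family at a time, by \cite{GT}, superrigidity and cubulation.

\medskip

Our proof has three steps. First, we take a right-angled polyhedron $P\subset\Hb^d$ with a cocompact symmetry group $\Gamma$, and we replace the unit normal $u_s$ of each facet by
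$$b_s=\sqrt{1+\kappa}\;u_s+\sqrt{\kappa}\;e,\qquad \kappa=\cos\frac{\pi}{2m},$$
where $e$ is a unit timelike vector orthogonal to $\Hb^d$. The new mirrors still contain the facets of $P$, but their angles are $\pi/2m$. Together with $\Gamma$, the reflections in these mirrors give a representation $\rho_m:G_m\to\mathrm{O}(V)$, defined in Section \ref{sec:construction}. Second, elementary inequalities on the convex cone spanned by the orbit of $P$ yield:

\begin{theointro}\label{thm:regular}
Let $d\geq4$ and $m\geq2$. Then:
\begin{itemize}
\item the group $G_m$ acts geometrically\footnote{That is, properly discontinuously, cocompactly and by isometries. A finite kernel is allowed.} on a $\mathrm{CAT}(-1)$ space homeomorphic to $\R^d$;
\item the representation $G_m\to\mathrm{PO}_{d,2}(\R)$ induced by $\rho_m$ is strictly GHC-regular.
\end{itemize}
\end{theointro}

Third, we observe that in $\Hb^d$ the small angle $\pi/2m$ would force two mirrors to meet although the product of their reflections has infinite order. This gives the next statement, and with it Theorem \ref{thm:main}.

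\begin{theointro}\label{thm:notlattice}
Let $d\geq4$. If $m$ is odd and large enough, then $G_m$ is not quasi-isometric to any uniform lattice of a semi-simple Lie group.
\end{theointro}

\begin{remarkintro}
All dimensions are treated at once, and no result on anti-de Sitter geometry, Anosov representations or convex cocompactness is used. Besides textbook facts, we quote two classical theorems, both only for Theorem \ref{thm:notlattice}: quasi-isometric rigidity in rank one, which \cite{LM} also uses, and Mostow rigidity, which \cite{MST} also uses.
\end{remarkintro}

\begin{remarkintro}
Several ideas are borrowed. The use of reflections for this problem comes from \cite{LM}. The groups $G_m$ are orbifold versions of the Gromov--Thurston groups, and the hypersurface $\Sigma$ below is a very symmetric version of the bent hypersurfaces of \cite{MST}. Applying Mostow rigidity to a mirror is an idea of \cite{GT}; see also Kapovich \cite{Kap}, and Douba \cite{Dou} for related right-angled groups in $\Hb^5$. Lemmas \ref{lem:tits} and \ref{lem:interior} follow Tits and Vinberg \cite{Vin}, and Lemmas \ref{lem:graph} and \ref{lem:sphere} adapt arguments of Mess \cite{Mess}. Lemmas \ref{lem:width} and \ref{lem:acausal} are modelled on the relation, found by Bonsante--Schlenker \cite{BS} for $d=2$, between lightlike segments and the width of the convex hull. These two lemmas replace the general criteria of \cite{BM,Bar,DGK} and of Beyrer--Kassel \cite{BK}.
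\end{remarkintro}

\section{Right-angled polyhedra and Coxeter groups}\label{sec:construction}

\subsection{The polyhedron}

Fix $d\geq4$. Let $\R^{d,1}$ be the space with basis $\epsilon_0,\dots,\epsilon_d$ and quadratic form
$$q(x)=-\sqrt2\,x_0^2+x_1^2+\dots+x_d^2,$$
and let $\Hb^d=\{x\mid q(x)=-1,\ x_0>0\}$. The matrices of $\mathrm{GL}_{d+1}(\Z[\sqrt2])$ preserving $q$ and $\Hb^d$ form a uniform lattice of $\mathrm{Isom}(\Hb^d)$ (see Borel \cite{Bor}). Let $\Delta$ be its finite-index subgroup of matrices congruent to the identity modulo $2$.

\medskip

A \emph{wall} is a hyperplane $u^\perp\cap\Hb^d$ with $u\in\Delta\epsilon_1\cup\Delta\epsilon_2$. The reflection $x\mapsto x-2\ip{x}{u}u$ in a wall belongs to the discrete group $\Delta$, so the family of walls is locally finite.

\begin{lemma}\label{lem:walls}
If $u,v\in\Delta\epsilon_1\cup\Delta\epsilon_2$ define distinct walls, then $\ip{u}{v}=0$ or $|\ip{u}{v}|>1$. Thus two walls are orthogonal or at positive distance. No three walls are pairwise orthogonal.
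\end{lemma}

\begin{proof}
Let $a=\ip{u}{v}\in\Z[\sqrt2]$ and let $a'$ be its Galois conjugate. The conjugate of $q$ is positive definite, so $|a'|<1$ by Cauchy--Schwarz. If $a\neq0$, then $aa'$ is a non-zero integer, whence $|a|>1$. Among three walls, two have normals in the same orbit $\Delta\epsilon_i$, and for these $a\equiv1 \pmod 2$.
\end{proof}

Let $P$ be the closure of a component of the complement of the walls, chosen so as to meet $\epsilon_1^\perp\cap\epsilon_2^\perp$. Let $(F_s)_{s\in S}$ be its facets; the set $S$ need not be finite. We denote by $H_s$ the wall containing $F_s$, by $r_s$ the reflection in $H_s$, and by $u_s$ the outward unit normal, so that
$$P=\{x\in\Hb^d\mid \ip{x}{u_s}\leq0\ \text{ for all } s\in S\}.$$
We write $s\sim t$ if $\ip{u_s}{u_t}=0$. For any other distinct $s,t$ we have $\ip{u_s}{u_t}<-1$, since the half-spaces defined by two facets are not nested. Let $\Gamma$ be the stabilizer of $P$ in $\Delta$, and $\Gamma_s$ the stabilizer of $F_s$ in $\Gamma$.

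\begin{lemma}\label{lem:polyhedron}
The following hold:
\begin{enumerate}
\item the group $\Gamma$ acts cocompactly on $P$;
\item for each $s\in S$, the group $Z_s$ generated by $\Gamma_s$ and the $r_t$ with $t\sim s$ splits as $\big(\ast_{t\sim s}\{1,r_t\}\big)\rtimes\Gamma_s$, and it acts faithfully and geometrically on $H_s$;
\item there are distinct $s,t,t'\in S$ with $s\sim t$, $s\sim t'$ and $t\not\sim t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\subset\Hb^d$ be compact with $\Delta L=\Hb^d$. Only finitely many translates $\delta_1P,\dots,\delta_nP$ of $P$ meet $L$, so $P$ is covered by the $\Gamma$-translates of $\bigcup_i\delta_i^{-1}L$. This proves (1). The same argument, applied to the action of $\Gamma$ on $P$, shows that $\Gamma_s$ is cocompact on $F_s$.

\medskip

Inside $H_s$, the facet $F_s$ is bounded by the hyperplanes $H_s\cap H_t$ with $t\sim s$, which are pairwise disjoint by Lemma \ref{lem:walls}. Hence the corresponding $r_t$ generate a free product of groups of order two, with fundamental domain $F_s$ in $H_s$. The group $\Gamma_s$ permutes these $r_t$ and preserves $F_s$, which gives the splitting and the cocompactness. The action is proper as $Z_s\subset\Delta$, and faithful as $Z_s$ fixes $u_s$. This proves (2).

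\medskip

By the choice of $P$, there is a pair $s\sim t$. Since $\Gamma_s$ is cocompact on $F_s$, this facet is not a half-space of $H_s$, so $s\sim t'$ for some $t'\neq t$. Lemma \ref{lem:walls} gives $t\not\sim t'$.
\end{proof}

\subsection{Tilted mirrors}

Let $m\geq2$. Consider the Coxeter group
$$W=\big\langle\, S\ \big|\ s^2=1 \text{ for all } s,\quad (st)^{2m}=1\text{ whenever }s\sim t\,\big\rangle.$$
For $T\subset S$, we write $W_T$ for the subgroup generated by $T$. The group $\Gamma$ acts on $W$ by permuting $S$, and we set
$$G=G_m=W\rtimes\Gamma.$$

Let $V$ be the orthogonal sum $\R^{d,1}\oplus\R e$, where $q(e)=-1$. With $\kappa=\cos(\pi/2m)>0$, put $b_s=\sqrt{1+\kappa}\,u_s+\sqrt\kappa\,e$. Then $\ip{b_s}{b_t}=(1+\kappa)\ip{u_s}{u_t}-\kappa$, so
\begin{equation}\label{eq:gram}
q(b_s)=1,\qquad \ip{b_s}{b_t}=-\cos\frac{\pi}{2m}\ \text{ if }s\sim t,\qquad \ip{b_s}{b_t}<-1\ \text{ for all other } s\neq t.
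\end{equation}
We may therefore apply the basic positivity property of roots.

\begin{proposition}[Tits; see Section 4.2 of \cite{BB}]\label{prop:roots}
Let $(W,S)$ be a Coxeter system with Coxeter matrix $(M_{st})$. Let $(b_s)_{s\in S}$ be vectors of a real quadratic space such that $\ip{b_s}{b_t}=-\cos(\pi/M_{st})$ if $M_{st}<\infty$, and $\ip{b_s}{b_t}\leq-1$ otherwise.\footnote{The usual statement has $S$ finite and $(b_s)$ a basis. The general one follows: each assertion involves finitely many generators, and a formal basis can be mapped linearly to the given vectors.} Then $sv=v-2\ip{v}{b_s}b_s$ defines an action of $W$. If $s_1\cdots s_n$ is a reduced word, then $s_1\cdots s_{n-1}b_{s_n}$ is a non-negative combination of the $b_s$.
\end{proposition}

Let $\Gamma$ act on $V$ by fixing $e$. Since $\gamma b_s=b_{\gamma s}$ for $\gamma\in\Gamma$, the two actions combine into a representation $\rho_m:G\to\mathrm{O}(V)$, which we omit from the notation. The cone
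$$D=\{v\in V\mid\ip{v}{b_s}\leq0\ \text{ for all }s\in S\}$$
contains both $P$ and $e$.

\begin{lemma}\label{lem:tits}
We have $\ip{wx}{y}\leq\ip{x}{y}$ for all $x,y\in D$ and $w\in W$. Moreover, $\rho_m$ is discrete and faithful.
\end{lemma}

\begin{proof}
Let $w=s_1\cdots s_n$ be reduced and $\beta_i=s_1\cdots s_{i-1}b_{s_i}$. A telescoping sum gives
$$\ip{wx}{y}=\ip{x}{y}-2\sum_{i=1}^n\ip{x}{b_{s_i}}\ip{\beta_i}{y}.$$
By Proposition \ref{prop:roots}, each term of the sum is a product of two non-positive numbers, which proves the inequality. For $x=y=e$ the first term equals $\kappa$. Hence $\ip{ge}{e}\leq-1-2\kappa$ for all $g\in G\smallsetminus\Gamma$. So if $\rho_m(g)$ is close to the identity, then $g$ lies in $\Gamma$, on which $\rho_m$ is discrete and faithful.
\end{proof}

\section{Proof of Theorem \ref{thm:regular}}

Choose a compact set $K\subset P$ with $\Gamma K=P$, and set
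$$\Sigma=WP=GK\subset\Qc.$$
Let $C$ be the closed convex cone spanned by $\Sigma$, and let
$$C^*=\{v\in V\mid\ip{v}{x}\leq0\ \text{ for all }x\in\Sigma\}$$
be its dual. Both cones are $G$-invariant. For $x,y\in P$ we have $\ip{x}{y}\leq-1$ and $\ip{x}{e}=0$, so Lemma \ref{lem:tits} gives
\begin{equation}\label{eq:basic}
\ip{x}{y}\leq-1\ \text{ for all }x,y\in\Sigma,\qquad C\subset C^*,\qquad e\in C^*.
\end{equation}
The cone $C$ spans $V$, since $P$ spans $e^\perp$ and $sP\not\subset e^\perp$. We fix a Euclidean norm on $V$ such that $|\ip{v}{v'}|\leq\|v\|\,\|v'\|$. In particular, $\|v\|\geq1$ on $\Qc$.

\subsection{The invariant hypersurface}

For $x\in P$, let $S_x=\{s\in S\mid x\in F_s\}$ and $W_x=W_{S_x}$. By Lemma \ref{lem:walls}, the set $S_x$ is empty, a singleton, or a pair $s\sim t$. By \eqref{eq:gram}, the group $W_x$ acts as a Euclidean reflection group of order $1$, $2$ or $4m$ on the span of $(b_s)_{s\in S_x}$. It acts trivially on the orthogonal complement, which contains $x$. Thus every $W_x$-orbit in $V$ has exactly one point in the chamber
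$$D_x=\{v\in V\mid\ip{v}{b_s}\leq0\ \text{ for all }s\in S_x\}.$$

\begin{lemma}\label{lem:interior}
There is a constant $c\in(0,1)$ such that
\begin{equation}\label{eq:c}
-\ip{x}{v}\geq c\,\|v\|\qquad\text{for all }x\in K,\ v\in C.
\end{equation}
Moreover, $\Sigma$ is closed in $V$ and $G$ acts properly discontinuously on it.
\end{lemma}

\begin{proof}
Let $x\in P$. A vector near $x$ has the form $\mu y+\lambda e$, with $y\in\Hb^d$ near $x$ and $(\mu,\lambda)$ near $(1,0)$. By local finiteness of the walls, there is $\delta>0$ such that $\ip{y}{u_s}=-\sinh\operatorname{dist}(y,H_s)\leq-\delta$ for all such $y$ and all $s\notin S_x$. So $x$ has a $W_x$-invariant neighbourhood $U$ in $V$ whose vectors have negative product with every $b_s$, $s\notin S_x$, and with every point of $P$. Then $U\cap D_x\subset D$, and Lemma \ref{lem:tits} gives $U\cap D_x\subset C^*$. By invariance, $U\subset C^*$.

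For non-zero $v\in C$, the non-zero linear form $\ip{\cdot}{v}$ is thus non-positive near $x$, hence negative at $x$. Compactness yields \eqref{eq:c}.

\medskip

Now suppose that $g\in G$ and $x\in K$ satisfy $\|gx\|\leq R$. For every $v\in C$,
$$c\,\|g^{-1}v\|\leq-\ip{x}{g^{-1}v}=-\ip{gx}{v}\leq R\,\|v\|.$$
As $C$ spans $V$ and $G$ is discrete, this leaves finitely many possibilities for $g$. So the family $(gK)_{g\in G}$ is locally finite in $V$, which proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:graph}
For every negative definite plane $N\subset V$, the orthogonal projection $\mathrm{pr}:\Sigma\to N^\perp\simeq\R^d$ is a homeomorphism. In particular, $\Sigma$ meets $N$.
\end{lemma}

\begin{proof}
For $x,y\in\Sigma$ we have $q(x-y)=-2-2\ip{x}{y}\geq0$ by \eqref{eq:basic}, so $\mathrm{pr}$ is injective. It is a proper map, because the projection $\Qc\to N^\perp$ is proper and $\Sigma$ is closed. Hence it is a homeomorphism onto a closed subset of $N^\perp$, and it suffices to show that this subset is open.

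Let $x\in P$ and let $B$ be a small open ball of $\Hb^d$ centred at $x$. Then $P\cap B$ is a ball, a half-ball or a quarter-ball. It lies in $D_x$ and, for $s\in S_x$, meets $b_s^\perp$ exactly along $F_s$. Its $1$, $2$ or $4m$ translates under $W_x$ are therefore glued to each other in the same pattern as the translates of $D_x$. So their union $\Sigma_x\subset\Sigma$ is homeomorphic to an open $d$-ball, and $\mathrm{pr}(w\Sigma_x)$ is open for every $w\in W$ by invariance of domain. The sets $w\Sigma_x$ cover $\Sigma$.
\end{proof}

\begin{corollary}\label{cor:cat}
With the length metric induced by $q$, the space $\Sigma\simeq\R^d$ is $\mathrm{CAT}(-1)$, and $G$ acts geometrically on it. In particular, $G$ is Gromov-hyperbolic and finitely presented.
\end{corollary}

\begin{proof}
The previous proof shows that $\Sigma_x$ is a neighbourhood of $x$ in $\Sigma$. It is a hyperbolic ball, or consists of $4m$ quarter-balls glued cyclically. In the second case the link of $x$ is the spherical join of $\mathbb{S}^{d-3}$ and a circle of length $2\pi m$, which is $\mathrm{CAT}(1)$. So $\Sigma$ is locally $\mathrm{CAT}(-1)$ (see II.3.14 and II.3.15 of \cite{BH}). It is simply connected, and complete by cocompactness. We conclude by the Cartan--Hadamard theorem (II.4.1 of \cite{BH}).
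\end{proof}

\subsection{The invariant sphere}

By \eqref{eq:c}, the cone $C$ contains no line. Thus its rays embed in $\mathbb{P}(V)$, and $-\mathrm{Id}\notin\rho_m(G)$, so that $\rho_m$ remains discrete and faithful in $\mathrm{PO}_{d,2}(\R)$. Let $\Lambda\subset\mathrm{Ein}^d$ be the set of null rays of $C$. It is compact and $G$-invariant.

\begin{lemma}\label{lem:sphere}
The set $\Lambda$ is homeomorphic to $\mathbb{S}^{d-1}$, and every null vector of $C^*$ belongs to $C$.
\end{lemma}

\begin{proof}
Fix a negative definite plane $N$. Each null ray contains a unique vector $a+\theta$ with $a\in N^\perp$, $\theta\in N$, $q(a)=1$ and $q(\theta)=-1$. Given a unit vector $a\in N^\perp$, Lemma \ref{lem:graph} provides $x_n\in\Sigma$ with $\mathrm{pr}(x_n)=na$. A subsequence of $x_n/n$ converges to a null vector $a+\theta\in C$. If $a+\theta'$ is a null vector of $C^*$ with $\theta'\in N$, then
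$$0\geq\ip{a+\theta}{a+\theta'}=1+\ip{\theta}{\theta'},$$
which forces $\theta'=\theta$. As $C\subset C^*$, the two cones have the same null vectors, and $a+\theta\mapsto a$ is a continuous bijection from $\Lambda$ to the unit sphere of $N^\perp$.
\end{proof}

\begin{lemma}\label{lem:width}
The group $G$ acts cocompactly on $C\cap\Qc$, and $|\ip{p}{p'}|\geq c$ for all $p,p'\in C\cap\Qc$.
\end{lemma}

\begin{proof}
Let $p\in C\cap\Qc$, and let $N$ be any negative definite plane containing $p$. By Lemma \ref{lem:graph}, after applying an element of $G$ we may assume that $N$ contains a point $x\in K$. In the Euclidean plane $(N,-q)$, inequality \eqref{eq:c} reads
\begin{equation}\label{eq:angle}
\cos\angle(x,p)\geq c\,\|p\|\geq c.
\end{equation}
In particular $\|p\|\leq1/c$, which proves cocompactness.

For the second claim we may assume $|\ip{p}{p'}|<1$. Then $p$ and $p'$ span a negative definite plane, which we take as $N$, and \eqref{eq:angle} holds for both $p$ and $p'$. The linear form $\ip{\cdot}{e}$ is non-zero on $N$, since $e^\perp=\R^{d,1}$ contains no negative definite plane. It vanishes at $x$, and it is non-positive at $p$ and $p'$ by \eqref{eq:basic}. So $p$ and $p'$ lie in the same closed half-plane bounded by $\R x$, each within angle $\arccos c$ of $x$. Hence $\angle(p,p')\leq\arccos c$.
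\end{proof}

\begin{lemma}\label{lem:acausal}
The set $\Lambda$ is acausal.
\end{lemma}

\begin{proof}
Let $\xi,\eta\in C$ be non-collinear null vectors. By \eqref{eq:basic} we have $\ip{\xi}{\eta}\leq0$; suppose that equality holds. The function $\varphi(x)=\ip{x}{\xi}/\ip{x}{\eta}$ is positive on $\Sigma$, by \eqref{eq:c} and the $G$-invariance of $C$. The non-zero vector $\xi-(\inf\varphi)\,\eta$ is null and lies in $C^*$, hence in $C$ by Lemma \ref{lem:sphere}. Replacing $\xi$ by this vector, we may assume that $\inf\varphi=0$.

Choose $x,y\in\Sigma$ with $\varphi(x)<c^2\varphi(y)$, and rescale $\xi$ and $\eta$ so that $\ip{x}{\xi}=\ip{y}{\eta}=-1$. With $\alpha=-\ip{x}{\eta}$ and $\beta=-\ip{y}{\xi}$, our choice means that $c^2\alpha\beta>1$. For $\lambda>0$, the vectors $x+\lambda\eta$ and $y+\lambda\xi$ belong to $C$, and $q$ takes the values $-1-2\lambda\alpha$ and $-1-2\lambda\beta$ on them. Lemma \ref{lem:width}, applied to their normalizations, gives
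$$\big(2\lambda-\ip{x}{y}\big)^2\geq c^2(1+2\lambda\alpha)(1+2\lambda\beta).$$
Letting $\lambda\to\infty$, we obtain $1\geq c^2\alpha\beta$: contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
The first item is Corollary \ref{cor:cat}. By Lemmas \ref{lem:sphere} and \ref{lem:acausal}, the set $\Lambda$ is an invariant acausal $(d-1)$-sphere. The convex cone spanned by the null rays of $C$ is closed, since these rays form a compact set and $C$ contains no line. So the convex hull of $\Lambda$ lifts to a closed invariant subset of $C\cap\Qc$, and $G$ acts cocompactly on it by Lemma \ref{lem:width}.
\end{proof}

\section{Geometric actions on symmetric spaces}

We state here the three general results needed for Theorem \ref{thm:notlattice}.

\begin{theorem}[Tukia \cite{Tuk}, Pansu \cite{Pan}, Chow \cite{Chow}; for $\Hb^2$, Tukia, Gabai and Casson--Jungreis; see \cite{DK}]\label{thm:qi}
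A finitely generated group quasi-isometric to a rank one symmetric space $X$ of noncompact type acts geometrically on $X$.
\end{theorem}

\begin{theorem}[Mostow \cite{Mos}; see \cite{DK}]\label{thm:mostow}
For $n\geq3$, any two geometric actions of a group on $\Hb^n$ are conjugate by an isometry.
\end{theorem}

\begin{proposition}[Selberg's lemma and Proposition VIII.8.1 of \cite{Bro}]\label{prop:vcd}
A finitely generated subgroup of $\mathrm{GL}_k(\R)$ acting properly discontinuously on a contractible $n$-manifold without boundary has virtual cohomological dimension at most $n$, with equality if and only if the action is cocompact.
\end{proposition}

\section{Proof of Theorem \ref{thm:notlattice}}

Let $m\geq3$ be odd, and assume that $G=G_m$ is quasi-isometric to a uniform lattice of a semi-simple Lie group, hence to the associated symmetric space $X$.\footnote{As usual, the Lie group has finitely many components. The centre of its identity component is automatically finite here: it is discrete, and it has bounded orbits because it fixes the infinite Gromov boundary pointwise.} We shall bound $m$ in terms of $P$ alone.

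The group $G$ is infinite and Gromov-hyperbolic, so $X$ is not a point and contains no flat plane. Thus $X$ has rank one, and Theorem \ref{thm:qi} gives a geometric action $\tau:G\to\mathrm{Isom}(X)$. Proposition \ref{prop:vcd}, applied to $\Sigma$ and to $X$, shows that $\dim X=d$.

\begin{lemma}\label{lem:kernel}
The kernel of $\tau$ fixes every $b_s$. Hence $\tau(s)\neq1$ for all $s\in S$, and $\tau$ is injective on $W_{\{s,t\}}$ whenever $s\sim t$.
\end{lemma}

\begin{proof}
The subspace $V'\subset V$ fixed by $\ker\tau$ is $G$-invariant. So if some $v\in V'$ has $\ip{v}{b_s}\neq0$, then $b_s$, being a multiple of $sv-v$, lies in $V'$. The finite group $\ker\tau$ fixes a point of the $\mathrm{CAT}(-1)$ space $\Sigma$. By properness, this point is not fixed by the infinite group $W$, so some $b_s$ lies in $V'$. By \eqref{eq:gram} no two of the $b_s$ are orthogonal, so they all do. Finally, $sb_s=-b_s$, and for $s\sim t$ the dihedral group $W_{\{s,t\}}$ acts faithfully on the span of $b_s$ and $b_t$.
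\end{proof}

\begin{lemma}\label{lem:mirror}
After rescaling, $X$ is isometric to $\Hb^d$. Each $\tau(s)$, $s\in S$, is the reflection in a hyperplane $Y_s$, and there is an isometry $f_s:H_s\to Y_s$ such that
$$f_s\circ r_t=\tau(st)^m\circ f_s\qquad\text{for all }t\sim s.$$
\end{lemma}

\begin{proof}
For $t\sim s$, the element $(st)^m$ is the central involution of $W_{\{s,t\}}$. By Lemma \ref{lem:polyhedron}(2), there is a homomorphism $\iota:Z_s\to G$ which is the identity on $\Gamma_s$ and sends $r_t$ to $(st)^m$. Its image commutes with $s$.

We claim that $\iota$ is injective. Consider the homomorphism $G\to\Delta$ which is the identity on $\Gamma$ and sends each $t\in S$ to $r_t$. As $m$ is odd, it sends $\iota(r_t)$ to $r_sr_t$, which agrees with $r_t$ on $H_s$. So the composite $Z_s\to G\to\Delta$ induces the original faithful action on $H_s$, and the claim follows.

\medskip

The fixed set $Y_s$ of the involution $\tau(s)$ is a non-empty complete totally geodesic submanifold of $X$. It is contractible and has dimension less than $d$. The group $Z_s$ acts properly on $Y_s$ through $\tau\circ\iota$, and geometrically on $H_s\simeq\Hb^{d-1}$. By Proposition \ref{prop:vcd}, we get that $\dim Y_s=d-1$ and that $Z_s$ is cocompact on $Y_s$.

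The isotropy group of a point of $Y_s$ in $\mathrm{Isom}(X)$ therefore contains a hyperplane reflection of the tangent space. Since $X$ has rank one, this group is transitive on unit tangent vectors. So it contains all reflections and equals $\mathrm{O}(d)$, and $X$ has constant curvature, which we normalize to $-1$. As $d-1\geq3$, Theorem \ref{thm:mostow} provides a $Z_s$-equivariant isometry $f_s:H_s\to Y_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notlattice}]
Fix $s,t,t'$ as in Lemma \ref{lem:polyhedron}(3), and let $\ell>0$ be the distance between $H_s\cap H_t$ and $H_s\cap H_{t'}$. This number does not depend on $m$. We derive a contradiction as soon as
\begin{equation}\label{eq:large}
\sin\Big(\frac{\pi}{2m}\Big)\cosh\Big(\frac{\ell}{2}\Big)<1.
\end{equation}

By Lemmas \ref{lem:kernel} and \ref{lem:mirror}, the group $\tau(W_{\{s,t\}})$ is a dihedral reflection group of order $4m$. Its $2m$ mirrors, one of which is $Y_s$, pass through a subspace $A$ of codimension two, at successive angles $\pi/2m$. The half-turn about $A$ is $\tau(st)^m$, so $A=f_s(H_s\cap H_t)$. Likewise the mirrors of $\tau(W_{\{s,t'\}})$ pass through $A'=f_s(H_s\cap H_{t'})$. The common perpendicular $I\subset Y_s$ of $A$ and $A'$ thus has length $\ell$.

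Consider the hyperbolic plane through $I$ orthogonal to $Y_s$. In this plane, draw the two rays which leave the endpoints of $I$ on the same side, each at interior angle $\pi/2m$ with $I$. They lie in the mirrors of $\tau(r)$ and $\tau(r')$, for some reflections
$$r\in W_{\{s,t\}}\smallsetminus W_{\{s\}}\qquad\text{and}\qquad r'\in W_{\{s,t'\}}\smallsetminus W_{\{s\}}.$$
Inequality \eqref{eq:large} says that $\pi/2m$ is less than the angle of parallelism at distance $\ell/2$, so the two rays meet on the perpendicular bisector of $I$. Hence $\tau(rr')$ fixes a point, and $rr'$ has finite order by properness.

On the other hand $t\not\sim t'$, so
$$W_{\{s,t,t'\}}=W_{\{s,t\}}\ast_{W_{\{s\}}}W_{\{s,t'\}}.$$
In this amalgam $rr'$ is cyclically reduced of length two, and so has infinite order: contradiction.
\end{proof}

\end{document}
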